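\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\mes}{mes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of absence of eigenvalues]{A short proof of the absence of eigenvalues for analytic quasi-periodic Schr\"odinger operators on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shi's theorem that an analytic quasi-periodic Schr\"odinger operator on $L^2(\R^d)$ with small effective coupling $\varepsilon$ has no eigenvalues at low energy, for most frequencies and all phases. The multi-scale induction is run on one weighted a priori inequality instead of on Green's functions. Resonant frequencies are removed by an elementary argument based on quantifier elimination. The proof also enlarges the energy window from a power of $\log(1/\varepsilon)$ to a power of $1/\varepsilon$.
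\end{abstract}

\maketitle

\section{Introduction and main results}

There are two classical reasons for an operator $-\Delta+V$ on $L^2(\R^d)$ to lack eigenvalues. Sufficient decay of $V$ excludes the positive ones \cite{Kat59}, and periodicity excludes all of them \cite{Tho73}. A quasi-periodic potential has neither property, and at strong coupling it can produce eigenvalues \cite{FSW90}. To exclude them at weak coupling one has to control small divisors.

For $d=1$ this is well understood. Dinaburg--Sinai \cite{DS75} constructed absolutely continuous spectrum. Surace \cite{Sur90} excluded eigenvalues for a small sum of two cosines, by a multi-scale analysis (MSA) in momentum space. Eliasson \cite{Eli92} proved that the spectrum is purely absolutely continuous for small analytic potentials with Diophantine frequencies.

For $d\geq2$, absolutely continuous spectrum at high energy was obtained by Karpeshina--Shterenberg \cite{KS19} in the plane, and by Karpeshina--Parnovski--Shterenberg \cite{KPS20} in every dimension. These results concern trigonometric polynomials and do not exclude eigenvalues. Absence of eigenvalues at low energy, in every dimension, is a theorem of Shi \cite{Shi20}. Its proof, the only one we know of, adapts the Green's function method of Bourgain--Goldstein--Schlag \cite{BGS02} and Bourgain \cite{Bou07}, in the streamlined form due to Jitomirskaya--Liu--Shi \cite{JLS20}. Our purpose is to prove Shi's theorem directly, without the technical results of that method.

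The setting is that of \cite{Shi20}. Let $b_1,\dots,b_d\geq1$ be integers with $b=\sum_i b_i>d$, and let $\T^b=(\R/2\pi\Z)^b$. Split $\omega\in[0,2\pi]^b$ and $k\in\Z^b$ into blocks $\omega_i\in[0,2\pi]^{b_i}$ and $k_i\in\Z^{b_i}$. For $x\in\R^d$ put
\[
x\omega=(x_1\omega_1,\dots,x_d\omega_d)\in\R^b,\qquad
k\omega=(k_1\cdot\omega_1,\dots,k_d\cdot\omega_d)\in\R^d .
\]
Fix $\rho>0$ and a real function $V$ on $\T^b$ with
\begin{equation}\label{V}
V(\theta)=\sum_{k\in\Z^b}\widehat V_ke^{\mathbf ik\cdot\theta},\qquad |\widehat V_k|\leq e^{-\rho|k|},
\end{equation}
where $|\cdot|$ is the maximum norm. For $\lambda,K>0$ and $\theta\in\T^b$ let
\[
H(\theta)=-\Delta+\lambda V(\theta+Kx\omega),\qquad \varepsilon=\lambda/K^2 .
\]

\begin{thm}\label{main}
There are $c=c(b,d)>0$ and $\varepsilon_*=\varepsilon_*(\rho,b,d)>0$ with the following property. If $0<\varepsilon\leq\varepsilon_*$, there is a set $\Omega\subset[0,2\pi]^b$ with $\mes([0,2\pi]^b\setminus\Omega)\leq\varepsilon^c$ such that, for all $\omega\in\Omega$ and all $\theta\in\T^b$, the operator $H(\theta)$ has no eigenvalues in $[-K^2\varepsilon^{-c},K^2\varepsilon^{-c}]$.
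\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Given any $\delta,c_1>0$, we have $\varepsilon^c\leq\delta$ and $(\log\frac1\varepsilon)^{1/(2c_1)}\leq\varepsilon^{-c}$ for $\varepsilon\leq\varepsilon_0(\delta,c_1,\rho,b,d)$. So Theorem \ref{main} contains \cite[Theorem 1.1]{Shi20}, where the exceptional set has measure at most $\delta$ and the window is $|E|\leq K^2(\log\frac1\varepsilon)^{1/(2c_1)}$.
\item[(2)] As in \cite{Shi20}, the potential is fixed first. The set $\Omega$ depends on $V$ and $\varepsilon$, but not on the phase or the energy.
\end{itemize}
\end{rem}

We now describe the proof. The Fourier transform turns the eigenvalue equation into lattice equations $Tu=0$ on $\Z^b$, one for each momentum $\Theta\in\R^d$. We call $\Theta$ good if every sequence $u$ satisfies
\[
|u_0|^2\leq\Gamma\sum_{|k|\leq L}|(Tu)_k|^2+\sum_kw_L(k)|u_k|^2 ,
\]
where the weight $w_L$ has total mass at most $1/2$. Integration in $\Theta$ shows that the good momenta carry at most half of the Fourier mass of an eigenfunction. It therefore suffices to prove a large deviation theorem (LDT): along a sequence of scales, the measure of the bad momenta tends to zero.

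The strategy for the LDT is Bourgain's \cite{Bou07}. One removes frequencies to obtain a lattice annulus free of resonances, reduces to a small determinant, and bounds this determinant below using analyticity and one good point supplied by a larger scale. The passage to momentum space follows \cite{Sur90,Shi20}. The simplification lies in how the two halves of the strategy are carried out.
\begin{itemize}
\item \emph{The analytic half.} Inequalities of the above form can be added over any set of sites. One such addition (Lemma \ref{sum}) replaces the elementary regions, the resolvent expansions and the tracking of decay rates in \cite{JLS20,Shi20}. It yields a positive operator, for which Lagrange interpolation does the work of the matrix-valued Cartan estimate.
\item \emph{The geometric half.} In \cite{Bou07,JLS20,Shi20} the annulus comes from a variable elimination lemma, an iterated decomposition lemma resting on the Yomdin--Gromov theorem, and an induction over sets of coordinate directions. We treat one annulus at a time and show that each lowers the dimension of the set of resonant pairs $(E,\Theta)$ by one. After $d+2$ annuli nothing is left.
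\end{itemize}

Several other ideas are borrowed. Lemma \ref{steep} plays the role of the steep line estimates of \cite{BG00,Bou07}. Its proof chooses a semi-algebraic section of the family of all affine pieces contained in a set, a device used by Katz--Rogers \cite{KR18}. The definition of a good momentum is a finite-volume criterion in the spirit of \cite{Sim80}, the exponential weight is as in \cite{CT73}, and the determinant is of Birman--Schwinger type. Beyond standard analysis, we quote only the two textbook facts in Lemma \ref{TS}.

Section 2 contains the definitions and the facts on semi-algebraic sets. The LDT is proved in \S3, and Theorem \ref{main} is deduced in \S4. The interpolation estimate is in the Appendix.

\section{Preliminaries}

\subsection{Some notation}
Constants $C,C_0,C_1,C_2$ depend only on $b$ and $d$, and $C$ may change from line to line. A constant $C_\rho$ may also depend on $\rho$. We put
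\[
r=d+1,\qquad \Lambda_M=\{k\in\Z^b:\ |k|\leq M\}.
\]
The Euclidean norm is $|\cdot|_2$ and the coordinate vectors are $e_i$. Sections are written $S(x)=\{y:(x,y)\in S\}$. Cubes are closed and axis-parallel. The space $\R^0$ is one point; it has measure $1$ and counts as a cube of every side length. The norm of $\ell^2(w)$ is given by $\|u\|^2=\sum_kw(k)|u_k|^2$.

A set is \emph{$\eta$-thin} if it contains no closed axis-parallel segment of length $\eta$.

\subsection{Aubry duality}
For $\omega\in[0,2\pi]^b$, $E\in\R$ and $\Theta\in\R^d$, define $T=T(\omega,E,\Theta)$ by
\begin{equation}\label{T}
(Tu)_k=\big(|\Theta+k\omega|_2^2-E\big)u_k+\varepsilon(\widehat V*u)_k,\qquad k\in\Z^b .
\end{equation}
This is the Aubry dual of $-\Delta+\varepsilon V(\theta+x\omega)-E$. It is covariant:
\begin{equation}\label{cov}
\big(T(\omega,E,\Theta+k\omega)\,u_{k+\cdot}\big)_l=\big(T(\omega,E,\Theta)u\big)_{k+l}.
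\end{equation}

\subsection{Good momenta}
For $L\geq\max(2,1/\rho)$ let
\[
w_L(k)=c_b(1+|k|)^{-2b}e^{-|k|/L},
\]
where $c_b>0$ is fixed by
\begin{equation}\label{half}
\sum_kw_L(k)e^{|k|/L}=\tfrac12 .
\end{equation}
By \eqref{V} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|(\widehat V*u)_0|^2\leq C_\rho\sum_kw_L(k)|u_k|^2 .
\end{equation}
Translations are bounded on $\ell^2(w_L)$, so each $u\mapsto(Tu)_k$ is a bounded functional on this space.

\begin{defn}
Given $(\omega,E)$, a momentum $\Theta$ is \emph{$(L,\Gamma)$-good} if
\begin{equation}\label{good}
|u_0|^2\leq\Gamma\sum_{|k|\leq L}|(Tu)_k|^2+\sum_{k\in\Z^b}w_L(k)|u_k|^2\qquad\text{for all }u\in\ell^2(w_L).
\end{equation}
\end{defn}

\subsection{Semi-algebraic sets}
For $S\subset\R^n$ and $B\geq2$, we write $\deg S\leq B$ if $S$ is a Boolean combination of at most $B$ sets $\{P\geq0\}$, where each $P$ is a real polynomial of degree at most $B$. All ambient dimensions below are bounded in terms of $b$ and $d$.

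\begin{lem}\label{TS}
\begin{itemize}
\item[(i)] {\rm(Quantifier elimination \cite{BPR96}.)} If $\deg S\leq B$, every coordinate projection of $S$ has degree at most $B^C$.
\item[(ii)] {\rm(\cite[Chapter 7]{vdD98}.)} A map $f:U\to\R^m$, $U\subset\R^n$, with semi-algebraic graph is $C^1$ on an open subset of $\R^n$ that has full measure in $U$.
\end{itemize}
\end{lem}

By (i), a set defined from sets of degree at most $B$ by a first-order formula of bounded length has degree at most $B^C$. We use this without further comment. \emph{The bound does not depend on the real constants that appear in the formula.} Also, a union of $N$ sets of degree at most $B$ has degree at most $NB$.

\begin{lem}\label{tame}
Let $S\subset[-B,B]^n$ and $W\subset[-B,B]^n\times[-B,B]^m$ have degree at most $B$.
\begin{itemize}
\item[(i)] $S$ meets every line in at most $B^C$ points and intervals. In particular, if $S$ is $\eta$-thin, it meets every axis-parallel line in measure at most $B^C\eta$.
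\item[(ii)] For $h>0$, $\mes\{x\in S:\ x+[-h,h]^n\not\subset S\}\leq B^Ch$.
\item[(iii)] If $U=\{t:W(t)\neq\emptyset\}$ has measure at least $1/B$, then $W$ contains the graph of a $B^C$-Lipschitz map defined on a cube of side $B^{-C}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On a line, the defining polynomials that do not vanish identically have at most $B^2$ zeros in total.

(ii) Put $S_0=S$ and $S_i=\{x:\ x+[-h,h]e_i\subset S_{i-1}\}$. These sets have degree at most $B^C$. By (i), $S_{i-1}\setminus S_i$ meets each line parallel to $e_i$ in measure at most $B^Ch$. Fubini's theorem gives $\mes(S\setminus S_n)\leq B^Ch$.

(iii) For $t\in U$ choose $f(t)\in W(t)$ one coordinate at a time, always taking the midpoint of the leftmost component of the set of values still available. The graph of $f$ has degree at most $B^C$. By (i), on a line parallel to $e_i$ each level set of $f_j$ has at most $B^C$ isolated points. Lemma \ref{TS}(ii), the one-dimensional change of variables formula and Fubini's theorem then give $\int_U|\partial_if_j|\leq B^C$.

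Let $G$ be the set of interior points of $U$ near which $f$ is $D$-Lipschitz. By Chebyshev's inequality, $\mes G\geq1/(2B)$ for some $D\leq B^C$. Since $\deg G\leq B^C$, part (ii) shows that $G$ contains a cube of side $B^{-C}$. The cube is convex, so $f$ is $D$-Lipschitz on it.
\end{proof}

\begin{lem}\label{deg}
The set of $(\omega,E,\Theta)$ for which \eqref{good} holds has degree at most $L^C$.
\end{lem}

\begin{proof}
Let $q(u)$ be the right side of \eqref{good} minus the left side. Let $\mathcal N\subset\ell^2(w_L)$ be the common kernel of the functionals $u_k$ and $(\widehat V*u)_k$, $|k|\leq L$. It does not depend on $(\omega,E,\Theta)$, and $q(u+v)=q(u)+\|v\|^2$ for $u\in\mathcal N^\perp$, $v\in\mathcal N$. So \eqref{good} says that the Hermitian matrix $\mathbf q$ of $q|_{\mathcal N^\perp}$ is nonnegative, that is, all coefficients of $z\mapsto\det(z+\mathbf q)$ are nonnegative. This matrix has size at most $2|\Lambda_L|$, and its entries are polynomials of degree at most $4$ in $(\omega,E,\Theta)$.
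\end{proof}

\section{LDT for bad momenta}

\begin{thm}[LDT]\label{ldt}
There is an integer $A=A(b,d)\geq2$ such that the following holds for all integers $L_0\geq L_*(\rho,b,d)$ and all $0<\varepsilon\leq L_0^{-A^{r+3}}$. For $n\geq1$ put $L_n=L_0^{A^n}$, and let $X_n(\omega,E)$ be the set of momenta that are not $(L_n,e^{L_n})$-good. Then there is $\Omega\subset[0,2\pi]^b$ with $\mes([0,2\pi]^b\setminus\Omega)\leq2/L_0$ such that
\[
\mes X_n(\omega,E)\leq e^{-L_{n-1}}\qquad(\omega\in\Omega,\ |E|\leq L_0,\ n\geq2).
\]
\end{thm}

The proof occupies this section. None of the constants $C$ below depends on $A$. We take $A$ large compared with all of them, and then $L_0$ large in terms of $A$ and $\rho$.

Each step of the induction uses several earlier scales, so we extend the sequence backwards. Put $L_n=L_0$ for $n<0$, and
\[
\Gamma_n=\begin{cases}L_{n+r+3},&-r-2\leq n\leq0,\\ e^{L_n},&n\geq1.\end{cases}
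\]
Then $\varepsilon\leq1/\Gamma_0$. For large $L_0$ we have
\begin{align}
&\Gamma_n\leq e^{L_n},\qquad \Gamma_n^A\leq\Gamma_{n+1}&&(n\geq-r-2),\label{s1}\\
&L_n^C\leq L_{n+1}\leq\Gamma_{n-r-2}&&(n\geq0).\label{s2}
\end{align}
For $n\geq-r-1$, let $X_n(\omega,E)$ be the set of momenta that are not $(L_n,\Gamma_n)$-good, and put
\[
\eta_n=\Gamma_{n-1}^{-16r},\qquad
\Omega_n=\{\omega\in[0,2\pi]^b:\ X_n(\omega,E)\text{ is $\eta_n$-thin for all }|E|\leq L_0\}.
\]
By Lemma \ref{deg}, $\deg\Omega_n\leq L_n^C$. We will take $\Omega=\bigcap_n\Omega_n$.

\medskip
\noindent{\bf STEP 1: The initial scales}

\begin{lem}\label{ini}
If $|E|\leq L_0$, then $X_n(\omega,E)\subset[-L_0,L_0]^d$ for every $n$. Moreover, $\Omega_n=[0,2\pi]^b$ for $n\leq0$.
\end{lem}

\begin{proof}
Let $\tau(\Theta)=|\Theta|_2^2-E$, so that $\tau u_0=(Tu)_0-\varepsilon(\widehat V*u)_0$. Since $C_\rho\varepsilon^2\leq1/\Gamma_0$, the bound \eqref{CS} gives
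\[
\tau^2|u_0|^2\leq2|(Tu)_0|^2+2\Gamma_0^{-1}\sum_kw_{L_n}(k)|u_k|^2 .
\]
Hence $\tau^2<2/\min(\Gamma_n,\Gamma_0)$ on $X_n(\omega,E)$, which proves the first assertion.

Let $n\leq0$, and suppose that $X_n(\omega,E)$ contains a segment of length $h$. The second difference of $\tau$ at its endpoints and midpoint equals $h^2/2$. So $h^2/2<4\sqrt{2/\Gamma_n}$, and $h<4\Gamma_n^{-1/4}\leq\eta_n$ by \eqref{s1}.
\end{proof}

\noindent{\bf STEP 2: An annulus without resonances}

\smallskip
This step is purely geometric. Throughout it, $B$ is large in terms of $b$ and $d$. We begin with a thin set that depends on $\omega$ only.

\begin{lem}\label{steep}
There is $C_1$ such that the following holds. Let $S\subset[0,2\pi]^b\times[-B,B]^d$ have degree at most $B$, and let every $S(\omega)$ be $\eta$-thin. Then for $N\geq B^{C_1}$,
\[
\mes\{\omega:\ k\omega\in S(\omega)\text{ for some $k$ with }B^{C_1}\leq|k|\leq N\}\leq B^{-1}+N^{C_1}\eta .
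\]
\end{lem}

\begin{proof}
We may assume $\eta\leq1/N$, since otherwise the bound is trivial.

\emph{(a) Steep affine pieces are rare.} Let $1\leq l\leq d$ and $M\geq B$. Let $S'\subset[0,2\pi]^l\times[-B,B]^l$ have degree at most $B$ and $\eta$-thin sections $S'(t)$. For $a,\xi\in\R^l$ write $a\xi=(a_i\xi_i)_i$. Let $U$ be the set of $t$ for which there are $y,a\in\R^l$ with
\begin{equation}\label{piece}
M^{C_0}\leq|a_i|\leq N\ \text{ for all }i,\qquad (t+\xi,\,y+a\xi)\in S'\ \text{ for all }|\xi|\leq\eta .
\end{equation}
We claim that $\mes U\leq M^{-b-2}$ if $C_0$ is large.

Suppose not. The triples $(t,y,a/N)$ satisfying \eqref{piece} form a subset of $[-B,B]^{3l}$ of degree at most $B^C$. By Lemma \ref{tame}(iii), there is $D=M^C$, with $C$ independent of $C_0$, and there are solutions $y(t),a(t)$ of \eqref{piece} on a cube $|t-t_0|\leq1/D$ with Lipschitz constants $D$ and $ND$ respectively. Choose $C_0$ so that $M^{C_0}\geq4D$. Then $\eta\leq1/N\leq1/D$. For $|\xi|\leq\eta$, apply \eqref{piece} at $t=t_0-\xi$:
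\[
S'(t_0)\ni y(t_0-\xi)+a(t_0-\xi)\xi=y(t_0)+a(t_0)\xi+g(\xi).
\]
Here $g$ is continuous and $|g|\leq D\eta+ND\eta^2\leq2D\eta$. If $|v|\leq2D\eta$, the map $\xi\mapsto a(t_0)^{-1}(v-g(\xi))$ sends the cube $|\xi|\leq\eta$ into itself. By Brouwer's theorem it has a fixed point, so $y(t_0)+v\in S'(t_0)$. Thus $S'(t_0)$ contains a cube of side $4D\eta$, which contradicts thinness.

\emph{(b) Sorting the vectors $k$.} Put $M_0=B$ and $M_{j+1}=M_j^{C_0}$, and take $C_1\geq C_0^d$. Let $B^{C_1}\leq|k|\leq N$. At most $d-1$ of the numbers $|k_i|$ are smaller than $M_d$. So one of the $d$ intervals $[M_j,M_{j+1})$, $0\leq j<d$, contains none of them. Assign to $k$ the following data:
\begin{itemize}
\item such an index $j$, and the nonempty set $I=\{i:|k_i|\geq M_{j+1}\}$;
\item the blocks $k_i$ with $i\notin I$, which satisfy $|k_i|<M_j$;
\item for each $i\in I$, the position of an entry of $k_i$ of largest modulus.
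\end{itemize}
Vectors with the same data form a class. There are at most $CM_j^b$ classes with a given $j$.

Fix a class $\mathcal K$. Let $t\in[0,2\pi]^I$ consist of the entries of $\omega$ at the chosen positions, and freeze the other entries. For $i\notin I$, the number $k_i\cdot\omega_i$ is now independent of $t$ and of $k\in\mathcal K$. Substituting these values into $S$ leaves one set $S'$ as in (a), common to the whole class. Let $U$ be the corresponding set for $M=M_j$.

For $k\in\mathcal K$, the condition $k\omega\in S(\omega)$ reads $(t,at+y^0)\in S'$, where $a$ and $y^0$ depend on $k$, and $M_j^{C_0}\leq|a_i|\leq N$. If it holds on all of $t+[-\eta,\eta]^I$, then $t\in U$. By Lemma \ref{tame}(ii), its solutions outside $U$ have measure at most $B^C\eta$. Integrating over the frozen entries, we see that $\mathcal K$ contributes measure at most $C(M_j^{-b-2}+|\mathcal K|B^C\eta)$. The sum over all classes is at most $CB^{-2}+N^bB^C\eta$, which proves the lemma.
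\end{proof}

Next we let the thin sets depend on a parameter $p\in\R^r$, which will be $(E,\Theta)$.

\begin{prop}\label{ann}
There is $C_2$ such that the following holds. Let $\cP\subset[-B,B]^r$ be a cube, and let
\[
0<\sigma_j\leq\sigma_{j+1}^3\quad(0\leq j\leq r),\qquad\sigma_{r+1}\leq B^{-C_2}.
\]
For $0\leq j\leq r$ let $\cX_j\subset[0,2\pi]^b\times\cP\times[-B,B]^d$ have degree at most $B$, and let every section $\cX_j(\omega,p)$ be $\sigma_{j+1}^{4r}$-thin.

Then for all $\omega$ outside a set of measure at most $(r+1)/B$, and for every $p\in\cP$, there are $j\in\{0,\dots,r\}$, $R\in[B,B^{C_2}]$ and $p'\in\cP$ with $|p'-p|\leq\sigma_j$ such that
\[
k\omega\notin\cX_j(\omega,p')\qquad\text{whenever }R\leq|k|\leq R^{b+2}.
\]
\end{prop}

\begin{proof}
We choose radii $R_0,\dots,R_r\in[B,B^C]$ in turn. The numbers $\sigma_j$ enter our formulas only as real constants. Hence no constant $C$ depends on $C_2$, and we may choose $C_2$ last.

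Let $\mathcal A_j=\{k:R_j\leq|k|\leq R_j^{b+2}\}$. Given $\omega$, call $p\in\cP$ \emph{$j$-resonant} if for every $p'\in\cP$ with $|p'-p|\leq\sigma_j$ there is $k\in\mathcal A_j$ with $k\omega\in\cX_j(\omega,p')$. Let $Y_j$ be the set of $(\omega,p)$ such that $p$ is $i$-resonant for all $i<j$. Then $Y_0(\omega)=\cP$ and $\deg Y_j\leq B^C$. We prove the following for $1\leq j\leq r+1$.
\begin{itemize}
\item[$(*_j)$] For $\omega$ outside a set of measure at most $j/B$, each projection of $Y_j(\omega)$ onto $r+1-j$ coordinates has measure at most $\sigma_j^2$.
\end{itemize}
Statement $(*_{r+1})$ says that $Y_{r+1}(\omega)$ is empty, which is the proposition.

Let $0\leq j\leq r$, and assume $(*_j)$ if $j\geq1$. Put $\sigma=\sigma_{j+1}$. Fix a set $J$ of $r-j$ coordinates, and let $s$ range over $\R^J$.

\emph{(a) Finitely many test points over each $s$.} Put
\begin{align*}
Z_i(\omega,s)&=\{p_i:\ p\in Y_j(\omega),\ p_J=s\}\subset\R\qquad(i\notin J),\\
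F(\omega,s)&=\{p'\in\cP:\ p'_J=s,\ \ p'_i\in\partial Z_i(\omega,s)\text{ for all }i\notin J\},\\
W&=\{(\omega,s,y):\ y\in\cX_j(\omega,p')\text{ for some }p'\in F(\omega,s)\}.
\end{align*}
Then $\deg W\leq B^C$. By Lemma \ref{tame}(i), $F(\omega,s)$ has at most $B^C$ points, and so $W(\omega,s)$ meets each axis-parallel line in measure at most $B^C\sigma^{4r}$.

\emph{(b) For most $s$, the test points have no resonance in $\mathcal A_j$.} Let $S$ be the set of $(\omega,y)$ for which $\{s:(\omega,s,y)\in W\}$ contains a cube of side $\sigma^3$. For an axis-parallel line $\ell\subset\R^d$, Fubini's theorem on $\R^J\times\ell$ gives
\[
\sigma^{3r}\mes(S(\omega)\cap\ell)\leq B^C\sigma^{4r}.
\]
Since $r\geq2$ and $\sigma\leq B^{-C_2}$, the set $S(\omega)$ is $\sigma$-thin.

Choose $B'=B^C\geq B^2$ with $\deg S\leq B'$ for every $J$, and put $R_j=(B')^{C_1}$. Apply Lemma \ref{steep} for each $J$, with $B'$ in place of $B$ and $N=R_j^{b+2}$. This removes frequencies of total measure at most $2^r(B^{-2}+B^C\sigma)\leq1/B$. For the remaining $\omega$ and every $k\in\mathcal A_j$, the set $\{s:k\omega\in W(\omega,s)\}$ contains no cube of side $\sigma^3$. By Lemma \ref{tame}(ii) and $|\mathcal A_j|\leq B^C$,
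\begin{equation}\label{few}
\mes\{s:\ k\omega\in W(\omega,s)\text{ for some }k\in\mathcal A_j\}\leq B^C\sigma^3 .
\end{equation}

\emph{(c) For most $s$, the test points approximate the whole fibre.} Let $\omega$ also lie outside the exceptional set of $(*_j)$. Apply $(*_j)$ to the coordinate sets $J\cup\{i\}$, $i\notin J$; there are none if $j=0$. By Chebyshev's inequality, for $s$ outside a set of measure at most $r\sigma_j$, all the sets $Z_i(\omega,s)$ have measure at most $\sigma_j$. For such $s$, every point of $Z_i(\omega,s)$ is within $\sigma_j$ of $\partial Z_i(\omega,s)$. So every $p\in Y_j(\omega)$ with $p_J=s$ is within $\sigma_j$ of a point of $F(\omega,s)$. If $p$ is also $j$-resonant, then $s$ belongs to the set in \eqref{few}.

The projection of $Y_{j+1}(\omega)$ onto $\R^J$ therefore has measure at most $r\sigma_j+B^C\sigma^3\leq\sigma^2$. This proves $(*_{j+1})$.
\end{proof}

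\noindent{\bf STEP 3: The inductive step}

\smallskip
Fix $n\geq0$. In this step, norms, inner products and adjoints refer to
\[
\cH=\ell^2(e^{-|k|/L_n}).
\]
Let $\chi_\Sigma$ be multiplication by the indicator of $\Sigma\subset\Z^b$; it is an orthogonal projection. Given $\omega$, $M\geq L_n$, $\Sigma\subset\Lambda_M$ and $p=(E,\Theta)\in\R^r$, define the bounded nonnegative operator
\[
Q_\Sigma(p)=(\chi_{\Lambda_{2M}}T)^*(\chi_{\Lambda_{2M}}T)+\chi_{\Z^b\setminus\Lambda_M}+\chi_\Sigma .
\]

\begin{lem}\label{sum}
Let $n-r-1\leq m\leq n$. If $\Theta+k\omega\notin X_m(\omega,E)$ for all $k\in\Lambda_M\setminus\Sigma$, then $Q_\Sigma(p)\geq\Gamma_m^{-2}$.
\end{lem}

\begin{proof}
Let $u\in\cH$. All translates of $u$ lie in $\ell^2(w_{L_m})$. By \eqref{cov} and \eqref{good}, for $k\in\Lambda_M\setminus\Sigma$,
\[
|u_k|^2\leq\Gamma_m\sum_{|l-k|\leq L_m}|(Tu)_l|^2+\sum_lw_{L_m}(l-k)|u_l|^2 .
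\]
Multiply by $e^{-|k|/L_n}\leq e^{-|l|/L_n}e^{|l-k|/L_m}$ and sum over $k$. By \eqref{half},
\[
\|\chi_{\Lambda_M\setminus\Sigma}u\|^2\leq e|\Lambda_{L_m}|\Gamma_m\|\chi_{\Lambda_{2M}}Tu\|^2+\tfrac12\|u\|^2 .
\]
Adding the remaining sites gives $\frac12\|u\|^2\leq e|\Lambda_{L_m}|\Gamma_m\langle Q_\Sigma u,u\rangle$. Finally, $2e|\Lambda_{L_m}|\leq\Gamma_m$ by \eqref{s2}.
\end{proof}

\begin{prop}\label{step}
We have $\mes\big(\bigcap_{m\leq n}\Omega_m\setminus\Omega_{n+1}\big)\leq1/L_n$.
\end{prop}

\begin{proof}
\emph{(a) The annulus.} Let $\cP=[-L_0,L_0]^r$ and $\sigma_j=\Gamma_{n-1-j}^{-4}$, and put
\[
\cX_j=\{(\omega,E,\Theta,y):\ \omega\in\Omega_{n-1-j},\ (E,\Theta)\in\cP,\ \Theta+y\in X_{n-1-j}(\omega,E)\}.
\]
Note that $\eta_{n-1-j}=\sigma_{j+1}^{4r}$. By Lemmas \ref{deg} and \ref{ini} and by \eqref{s1}--\eqref{s2}, Proposition \ref{ann} applies with some $B=L_n^C\geq L_n^3$. Its exceptional set has measure at most $1/L_n$. Fix $\omega\in\bigcap_{m\leq n}\Omega_m$ outside this set. We show that $\omega\in\Omega_{n+1}$.

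Suppose instead that
\begin{equation}\label{seg}
\Theta+[0,\eta_{n+1}]e_i\subset X_{n+1}(\omega,E)
\end{equation}
for some $\Theta$, $i$ and $|E|\leq L_0$. Write $p(z)=(E,\Theta+ze_i)$. By Lemma \ref{ini}, $p(0)\in\cP$. Let $j,R,p'$ be given by Proposition \ref{ann} for this point, and put
\[
m=n-1-j,\qquad\sigma=\Gamma_m^{-4},\qquad M=R^{b+2},\qquad\Sigma=\Lambda_R .
\]
Then $L_n^3\leq R\leq M\leq L_n^C$ and $|p'-p(0)|\leq\sigma$. Lemma \ref{sum} gives $Q_\Sigma(p')\geq\Gamma_m^{-2}$.

\emph{(b) The determinant.} The operator $Q_\Sigma(p)$ is a polynomial in the real variable $p$ with bounded operator coefficients, and we extend it as such to complex $p$. Convolution with $\varepsilon\widehat V$ has norm at most $C_\rho\varepsilon\leq1$ on $\cH$. For $|p|\leq L_0+1$, the diagonal term of \eqref{T} is bounded by $CM^2$ on $\Lambda_{2M}$, and its derivatives in $p$ are bounded by $CM$. So $Q_\Sigma$ is Lipschitz in this region, with constant $CM^3\leq\Gamma_m$.

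Put $Q(z)=Q_\Sigma(p(z))$ and $Q^0(z)=Q(z)-\chi_\Sigma=Q_\emptyset(p(z))$. For complex $|z|\leq\sigma$ we have $\|Q(z)-Q_\Sigma(p')\|\leq2\Gamma_m^{-3}$, and hence $\|Q(z)^{-1}\|\leq2\Gamma_m^2$. The determinant
\[
f(z)=\det\big(I-\chi_\Sigma Q(z)^{-1}\chi_\Sigma\big),
\]
taken on the range of $\chi_\Sigma$, is therefore holomorphic near this disc. On the disc, by \eqref{s1},
\begin{equation}\label{up}
|f(z)|\leq(1+2\Gamma_m^2)^{|\Sigma|}\leq e^\nu,\qquad\nu:=3L_n|\Sigma| .
\end{equation}

For real $x$ with $|x|\leq\sigma$, the operator $Q(x)$ is positive and invertible. Put
\[
\gamma(x)=\inf_{u\neq0}\frac{\langle Q^0(x)u,u\rangle}{\langle Q(x)u,u\rangle}\in[0,1].
\]
The largest eigenvalue of the nonnegative operator $\chi_\Sigma Q(x)^{-1}\chi_\Sigma$ is $\|\chi_\Sigma Q(x)^{-1/2}\|^2=1-\gamma(x)$. Hence
\begin{equation}\label{BS}
\gamma(x)^{|\Sigma|}\leq f(x)\leq\gamma(x).
\end{equation}

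\emph{(c) One point where $f$ is not small.} Consider the real $x$ such that $\Theta+xe_i+k\omega\in X_n(\omega,E)$ for some $k\in\Lambda_M$. Since $\omega\in\Omega_n$, they form a set of measure at most
\[
|\Lambda_M|L_n^C\eta_n\leq\Gamma_{n-1}^{1-16r}<\sigma/10 ,
\]
where we used \eqref{s2} and $m\leq n-1$. Choose $x_0\in[0,\sigma/10]$ outside this set. Lemma \ref{sum} at scale $n$ gives $Q^0(x_0)\geq\Gamma_n^{-2}$. So $\gamma(x_0)\geq(1+\Gamma_n^2)^{-1}\geq e^{-3L_n}$, and \eqref{BS} yields
\begin{equation}\label{low}
f(x_0)\geq e^{-\nu}.
\end{equation}

\emph{(d) A good momentum on the segment.} We have $e^{-16rL_n}\leq\eta_{n+1}\leq\sigma/10$ and $3\nu\leq e^{L_n}$. By \eqref{up}, \eqref{low} and Lemma \ref{interp}, there is $x\in[0,\eta_{n+1}]$ with
\[
\log\frac1{f(x)}\leq CL_n\nu\leq CL_n^2R^b\leq R^{b+1}.
\]
By \eqref{BS}, $Q(x)\leq e^{R^{b+1}}Q^0(x)$. Let $u\in\ell^2(w_{L_{n+1}})\subset\cH$ and $T=T(\omega,E,\Theta+xe_i)$. Since $0\in\Sigma$,
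\[
|u_0|^2\leq\langle Q(x)u,u\rangle\leq e^{R^{b+1}}\sum_{|k|\leq2M}|(Tu)_k|^2+\sum_{|k|>M}e^{R^{b+1}-|k|/L_n}|u_k|^2 .
\]
By \eqref{s2}, $2M\leq L_{n+1}$ and $e^{R^{b+1}}\leq\Gamma_{n+1}$. For $|k|>M$ we have $R^{b+1}\leq|k|/L_n^3$ and $|k|/(2L_n)\geq\sqrt{|k|}$. As $M\geq L_0$ is large,
\[
e^{R^{b+1}-|k|/L_n}\leq e^{-\sqrt{|k|}}\,e^{-|k|/L_{n+1}}\leq w_{L_{n+1}}(k).
\]
So $\Theta+xe_i$ is $(L_{n+1},\Gamma_{n+1})$-good, which contradicts \eqref{seg}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ldt}]
Let $\Omega=\bigcap_n\Omega_n$. By Lemma \ref{ini} and Proposition \ref{step}, its complement has measure at most $\sum_{n\geq0}1/L_n\leq2/L_0$. Let $\omega\in\Omega$, $|E|\leq L_0$ and $n\geq2$. The set $X_n(\omega,E)\subset[-L_0,L_0]^d$ is $\eta_n$-thin and has degree at most $L_n^C$. By Lemma \ref{tame}(i) and Fubini's theorem, its measure is at most $L_n^Ce^{-16rL_{n-1}}\leq e^{-L_{n-1}}$.
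\end{proof}

\section{Proof of Theorem \ref{main}}

Put $c=\frac12A^{-r-3}$ and $L_0=\lfloor\varepsilon^{-2c}\rfloor$. If $\varepsilon\leq\varepsilon_*(\rho,b,d)$, then $L_0\geq2\varepsilon^{-c}$ and Theorem \ref{ldt} applies. It gives a set $\Omega$ whose complement has measure at most $\varepsilon^c$. Fix $\omega\in\Omega$ and $\theta\in\T^b$.

By a dilation, $K^{-2}H(\theta)$ is unitarily equivalent to $-\Delta+\varepsilon V(\theta+x\omega)$. So suppose that
\[
(-\Delta+\varepsilon V(\theta+x\omega))\Psi=E\Psi,\qquad\Psi\in H^2(\R^d),\quad|E|\leq L_0 .
\]
We must show that $\Psi=0$. Since $l\cdot(x\omega)=x\cdot(l\omega)$, the Fourier transform of the equation is
\[
(|\xi|_2^2-E)\widehat\Psi(\xi)+\varepsilon\sum_{l\in\Z^b}\widehat V_le^{\mathbf il\cdot\theta}\widehat\Psi(\xi-l\omega)=0\qquad\text{for a.e. }\xi .
\]
Thus, for a.e.\ $\Theta$, the sequence $u_k(\Theta)=e^{-\mathbf ik\cdot\theta}\widehat\Psi(\Theta+k\omega)$ satisfies $T(\omega,E,\Theta)u=0$. By \eqref{half},
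\[
\int_{\R^d}\sum_kw_{L_n}(k)|u_k(\Theta)|^2\,{\rm d}\Theta\leq\tfrac12\|\widehat\Psi\|_{L^2}^2 .
\]
In particular, $u(\Theta)\in\ell^2(w_{L_n})$ for a.e.\ $\Theta$. Integrating \eqref{good} over the good momenta gives
\[
\int_{\R^d\setminus X_n(\omega,E)}|\widehat\Psi(\Theta)|^2\,{\rm d}\Theta\leq\tfrac12\|\widehat\Psi\|_{L^2}^2 .
\]
Since $\mes X_n(\omega,E)\to0$, the left side tends to $\|\widehat\Psi\|_{L^2}^2$. Hence $\Psi=0$. \qed

\appendix
\section{An interpolation estimate}

The following is an elementary form of the classical propagation of smallness for analytic functions.

\begin{lem}\label{interp}
Let $0<\sigma\leq1$ and $0<\eta\leq\sigma/10$, and let $\nu\geq1$ be an integer. Let $f$ be holomorphic near the disc $|z|\leq\sigma$, with $|f|\leq e^\nu$ on the disc. If $|f(x_0)|\geq e^{-\nu}$ for some $x_0\in[0,\sigma/10]$, then
\[
\max_{[0,\eta]}|f|\geq\tfrac12e^{-\nu}\Big(\frac{\eta}{3\nu}\Big)^{3\nu}.
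\]
\end{lem}

\begin{proof}
Let $x_j=j\eta/(3\nu)$. With $i,j$ running from $1$ to $3\nu$, the residue theorem gives
\[
f(x_0)=\sum_jf(x_j)\prod_{i\neq j}\frac{x_0-x_i}{x_j-x_i}
+\frac1{2\pi\mathbf i}\int_{|z|=\sigma}\frac{f(z)}{z-x_0}\prod_j\frac{x_0-x_j}{z-x_j}\,{\rm d}z .
\]
The last term has modulus at most $\frac{10}9e^\nu9^{-3\nu}\leq\frac12e^{-\nu}$. The sum has modulus at most $(3\nu/\eta)^{3\nu}\max_j|f(x_j)|$.
\end{proof}

\end{document}
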